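\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Remark}[Prop]{Remark}
\newtheorem{Example}[Prop]{Example}
\newtheorem{Question}[Prop]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cx}{\mathcal{X}}
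\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\va}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator*{\Av}{Av}

\begin{document}
\title{Markov spans and the transfer of orthogonality in dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk showed that if a topological system $(X,T)$ has the strong $\bfu$-MOMO property, then the bounded sequence $\bfu$ is orthogonal to every system $(Z,R)$ whose ergodic measures are isomorphic to ergodic measures of $(X,T)$. We determine exactly when such a transfer takes place. It holds for all $\bfu$ if and only if, for each ergodic measure $\nu$ of $(Z,R)$, the images of the Markov operators coming from $(X,T)$ span a dense subspace of $L^1(\nu)$. A Gaussian example shows that $L^1$ cannot be replaced by $L^p$ for any $p>1$. The criterion follows from an exact formula for the largest possible correlation, valid for arbitrary families of systems and at individual points. We also characterize the systems whose strong $\bfu$-MOMO property can be verified one ergodic measure at a time. Finally, we show that the class of automorphisms whose ergodic components have discrete spectrum in a group $\Lambda$ has a universal model only if $\Lambda$ is $\sigma$-compact.
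\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the orthogonality problem behind Sarnak's conjecture \cite{Sa}. Let $\bfu\colon\N\to\D$, where $\D$ is the closed unit disc, and let $(X,T)$ be a topological system.\footnote{Here $X$ is a nonempty compact metric space and $T$ is a homeomorphism. Its invariant and ergodic probability measures form the sets $M(X,T)$ and $M^e(X,T)$. An {\em automorphism} is an invertible measure-preserving map of a standard probability space.} We write $(X,T)\perp\bfu$ if
\begin{equation}\label{orth}
\lim_{N\to\infty}\frac1N\sum_{n\le N}\va(T^nx)\bfu(n)=0\quad\text{for all }\va\in C(X),\ x\in X.
\end{equation}
The conjecture predicts \eqref{orth} when $\bfu$ is the M\"obius function and $(X,T)$ has zero entropy. A short interval version of \eqref{orth} was introduced in \cite{Ab-Ku-Le-Ru}: the system has the {\em strong $\bfu$-MOMO property} if
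\begin{equation}\label{momo}
\lim_{K\to\infty}\frac1{b_K}\sum_{k<K}\Big\|\sum_{b_k\le n<b_{k+1}}\bfu(n)\,\va\circ T^n\Big\|_{C(X)}=0
\end{equation}
for all $\va\in C(X)$ and all increasing $(b_k)\subset\N$ with $b_{k+1}-b_k\to\infty$. Both notions have logarithmic versions, recalled in Section~\ref{s:av}. {\em All results of this paper hold in both the Ces\`aro and the logarithmic case.}

Property \eqref{momo} can be moved from one system to another by measure-theoretic information. This was shown in \cite{Ab-Ku-Le-Ru} for uniquely ergodic models of one automorphism, and in \cite{Ka-Le-Ra} for systems with countably many ergodic measures. Countability was removed in the main theorem of Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk \cite{Aa-Da-Ku-Le}:
\begin{equation}\label{adkl}
\parbox{0.85\textwidth}{\em If $(X,T)$ has the strong $\bfu$-MOMO property and every ergodic measure of $(Z,R)$ is isomorphic to an ergodic measure of $(X,T)$, then $(Z,R)\perp\bfu$.}
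\end{equation}
Our aim is to replace isomorphism in \eqref{adkl} by a condition which is both sufficient and necessary.

A joining $\rho\in J(T,R)$ of automorphisms $(X,\mu,T)$ and $(Z,\nu,R)$ defines a Markov operator $\Phi_\rho\colon L^2(\mu)\to L^2(\nu)$ by $\int\Phi_\rho(\va)\,g\,d\nu=\int\va\ot g\,d\rho$.

\begin{Def}\label{d:span}
A family $\mathcal E$ of ergodic automorphisms {\em spans} an ergodic automorphism $(Z,\nu,R)$ if the spaces ${\rm Im}\,\Phi_\rho$, where $T\in\mathcal E$ and $\rho\in J(T,R)$, together generate a dense linear subspace of $L^1(\nu)$. A topological system spans $(Z,\nu,R)$ if the family given by its ergodic measures does.
\end{Def}

\begin{Thx}\label{t:A}
For topological systems $(X,T)$ and $(Z,R)$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] For each $\bfu\colon\N\to\D$, if $(X,T)$ has the strong $\bfu$-MOMO property, then $(Z,R)\perp\bfu$.
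\item[{\rm (ii)}] For each $\bfu\colon\N\to\D$, if $(X,T)$ has the strong $\bfu$-MOMO property, then so does $(Z,R)$.
\item[{\rm (iii)}] $(X,T)$ spans $(Z,\nu,R)$ for each $\nu\in M^e(Z,R)$.
\end{enumerate}
If $(X,T)$ has zero entropy, it is enough to require {\rm (i)} for $\bfu\colon\N\to\{-1,1\}$.
\end{Thx}

Condition (iii) covers factors, inverse limits of factors and Markov quasi-images of ergodic measures of $(X,T)$. It also covers some proper {\em extensions} (Example~\ref{e:so3}). When $(X,T)$ has positive entropy, it restricts only the Pinsker factors (Proposition~\ref{p:pinsker}). The other assumption in \eqref{adkl} has to stay: for no zero entropy system can the strong $\bfu$-MOMO property be replaced by orthogonality, even uniform in $x$ (Proposition~\ref{p:words}).

Spans of Markov images are taken in $L^2$ in \cite{Aa-Da-Ku-Le,Go-Le-Ru}. With that choice Theorem~\ref{t:A} would be false.

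\begin{Thx}\label{t:B}
There are uniquely ergodic systems $(X,T)$ and $(Z,R)$, whose invariant measures $\mu$ and $\nu$ are weakly mixing and have zero entropy, such that:
\begin{enumerate}
\item[{\rm (i)}] the two systems have the strong $\bfu$-MOMO property for exactly the same sequences $\bfu\colon\N\to\D$;
\item[{\rm (ii)}] the span of the spaces ${\rm Im}\,\Phi_\rho$, $\rho\in J(T,R)$, is not dense in $L^p(\nu)$ for any $1<p\le2$;
\item[{\rm (iii)}] the maximal spectral type of $(R,\nu)$ is not absolutely continuous with respect to that of $(T,\mu)$.
\end{enumerate}
\end{Thx}

\subsection{Arbitrary families and exact bounds}

Theorem~\ref{t:A} comes from an identity in which $(X,T)$ is replaced by any nonempty family $\cx$ of topological systems. Let $\cu(\cx)$ be the set of all $\bfu\colon\N\to\D$ such that every member of $\cx$ has the strong $\bfu$-MOMO property. For an automorphism $(Z,\nu,R)$, ergodic or not, define the {\em Markov span} $\cm_\cx(\nu)$ as the closed subspace of $L^1(\nu)$ generated by the $R$-invariant functions and by the spaces
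$$
{\rm Im}\,\Phi_\rho,\qquad (X,T)\in\cx,\quad \mu\in M(X,T),\quad \rho\in J((T,\mu),(R,\nu)).
$$
Let $d_\cx(f,\nu)$ be the $L^1(\nu)$-distance from $f$ to $\cm_\cx(\nu)$. For a topological system $(Z,R)$ and $f\in C(Z)$, set
\begin{equation}\label{mdef}
m_f(\bfu):=\lim_{H\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big\|\frac1H\sum_{0\le h<H}\bfu(n+h)\,f\circ R^h\Big\|_{C(Z)}.
\end{equation}
The strong $\bfu$-MOMO property of $(Z,R)$ means that all these numbers vanish (Proposition~\ref{p:momo}). Finally, $V(z)$ denotes the set of measures for which $z$ is quasi-generic.

\begin{Thx}\label{t:C}
For each family $\cx$, each topological system $(Z,R)$, each $f\in C(Z)$ and each $z\in Z$,
\begin{align}
\sup_{\bfu\in\cu(\cx)}\ \limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}f(R^nz)\bfu(n)\Big|&=\sup_{\nu\in V(z)}d_\cx(f,\nu),\label{C1}\\
\sup_{\bfu\in\cu(\cx)}m_f(\bfu)&=\sup_{\nu\in M(Z,R)}d_\cx(f,\nu).\label{C2}
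\end{align}
If $\cx$ is countable, then $M(Z,R)$ can be replaced by $M^e(Z,R)$ in \eqref{C2}.
\end{Thx}

In particular, all sequences from $\cu(\cx)$ are orthogonal to $(Z,R)$ at the point $z$ if and only if $\cm_\cx(\nu)=L^1(\nu)$ for each $\nu\in V(z)$. This is the sharp form of the local version of \eqref{adkl} proved in \cite{Aa-Da-Ku-Le}; see Remark~\ref{r:local}.

\subsection{One ergodic measure at a time}

In \eqref{adkl}, one system $(X,T)$ has to serve all ergodic measures of $(Z,R)$. When is it enough to have a separate model for each of them? Countability of $M^e(Z,R)$ is sufficient by \cite[Theorem 4.1]{Ka-Le-Ra}. In \cite{Aa-Da-Ku-Le}, orthogonality is obtained under the weaker assumption that all ergodic measures have a common extension, which is shown there to be equivalent to their separability in the $d$-bar metric (see also \cite{Un2}). The exact answer is as follows.

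\begin{Thx}\label{t:D}
For a topological system $(Z,R)$, the following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] For each $\bfu$, if every $(Z,\nu,R)$ with $\nu\in M^e(Z,R)$ has a topological model with the strong $\bfu$-MOMO property, then $(Z,R)$ has this property.
\item[{\rm (ii)}] For each $\bfu$, if all uniquely ergodic systems have the strong $\bfu$-MOMO property,\footnote{By \cite[Corollary 5.17]{Go-Le-Ru}, this says that $\bfu$ has zero mean on typical short intervals and is orthogonal to all uniquely ergodic systems.} then $(Z,R)$ has this property.
\item[{\rm (iii)}] Some countable set of ergodic measures of $(Z,R)$ spans every ergodic measure of $(Z,R)$.
\item[{\rm (iv)}] Some ergodic automorphism spans every ergodic measure of $(Z,R)$.
\end{enumerate}
\end{Thx}

\subsection{Test systems for characteristic classes}

Let $\cf$ be a {\em characteristic class}, that is, a class of automorphisms closed under factors and countable joinings. Let $\cc_\cf$ consist of the topological systems all of whose invariant measures give members of $\cf$. A system in $\cc_\cf$ which realizes every member of $\cf$ is a {\em universal model} for $\cf$. Such models are studied in \cite{Aa-Da-Ku-Le} and \cite{Un1}. By \eqref{adkl}, they reduce the problem $\cc_\cf\perp\bfu$ to one system.

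This reduction needs less. Call $(X,T)\in\cc_\cf$ a {\em test system} for $\cf$ if, for each $\bfu$, its strong $\bfu$-MOMO property implies that $\bfu$ is orthogonal to all of $\cc_\cf$. For a subgroup $\Lambda$ of the circle $\T$, let ${\bf DISP}(\Lambda)_{\rm ec}$ be the class of automorphisms almost all of whose ergodic components have discrete spectrum contained in $\Lambda$. In \cite{Aa-Da-Ku-Le}, a universal model for this class is constructed for every $\sigma$-compact $\Lambda$, and the case of other Borel subgroups is left open. We settle it in (b) below.

\begin{Corx}\label{c:E}\leavevmode
\begin{enumerate}
\item[{\rm (a)}] A system in $\cc_\cf$ is a test system for $\cf$ if and only if it spans every ergodic member of $\cf$.
\item[{\rm (b)}] For a subgroup $\Lambda\subset\T$, the class ${\bf DISP}(\Lambda)_{\rm ec}$ has a test system if and only if it has a universal model, if and only if $\Lambda$ is $\sigma$-compact.
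\item[{\rm (c)}] The class of zero entropy automorphisms has no test system.
\end{enumerate}
\end{Corx}

Part (c) contains Serafin's theorem \cite{Se} that this class has no universal model.

\subsection{The method and earlier work}

Our main tool is a family of subadditive seminorms which cannot increase under Markov operators. Their common kernel turns out to be the annihilator of the Markov span. They take the place of the Lifting Lemma of \cite{Ka-Ku-Le-Ru} and of the measurable selection of isomorphisms, on which the proof of \eqref{adkl} rests.

Several ingredients have predecessors. The description of the strong $\bfu$-MOMO property by joinings, which results from Propositions~\ref{p:ann} and~\ref{p:momo}, is a variant of \cite[Proposition 1.4]{Aa-Da-Ku-Le} and goes back to \cite{Ka-Ku-Le-Ru}. An $L^2$ spanning condition, imposed on the Furstenberg systems of $\bfu$, appears as a sufficient condition for orthogonality in \cite[Theorem 1.11]{Aa-Da-Ku-Le}. Lemma~\ref{l:var} is a known type of variational principle; compare \cite[Theorem 2.3]{Mc-No}. The proof of Theorem~\ref{t:D} combines a separability argument used in \cite{Go-Le-Ru} for pairwise disjoint automorphisms (see also \cite{Co-Do-Se}) with a perfect set argument similar to that in \cite[Section 3.6]{Aa-Da-Ku-Le}. For earlier uses of Markov operators between Gaussian systems, see \cite{Le-Pa-Th,Fr-Le}.

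\section{Preliminaries}

\subsection{Averages, joinings and Furstenberg systems}\label{s:av}

We treat the two kinds of averages together. Let $w(n)=1$ in the Ces\`aro case and $w(n)=1/n$ in the logarithmic case, and set
$$
W(N):=\sum_{n\le N}w(n),\qquad \Av_{n\le N}a(n):=\frac1{W(N)}\sum_{n\le N}w(n)a(n).
$$
In \eqref{orth}, \eqref{mdef} and \eqref{C1}, the average over $n$ is understood as $\Av_{n\le N}$. In \eqref{momo}, we replace $\bfu(n)$ by $w(n)\bfu(n)$ and $1/b_K$ by $1/W(b_K)$. Sums over $h<H$ start at $h=0$.

For a point $z$ of a topological system $(Z,R)$, the set $V(z)$ consists of the weak$^\ast$ limit points of $\Av_{n\le N}\delta_{R^nz}$. It is a nonempty compact subset of $M(Z,R)$. Let $S$ be the left shift on $\D^\Z$ and let $\pi_0(y)=y_0$. We regard $\bfu$ as a point of $\D^\Z$ by putting $\bfu(n)=1$ for $n\le0$. The members of $V(\bfu)$ are the {\em Furstenberg systems} of $\bfu$. If $R$ is an automorphism of $(Y,\nu)$ and $g\colon Y\to\D$ is measurable, then $\kappa_g\in M(\D^\Z,S)$ denotes the image of $\nu$ under $y\mapsto(g(R^ny))_{n\in\Z}$.

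We use the following standard facts.
\begin{itemize}
\item Each $\kappa\in M(\D^\Z,S)$ has a generic point \cite{Si}. Ces\`aro convergence implies logarithmic convergence, so in both cases there is $\bfu$ with $V(\bfu)=\{\kappa\}$.
\item Each automorphism has a topological model, and each ergodic automorphism has a uniquely ergodic one (the Jewett--Krieger theorem).
\item The operators $\Phi_\rho$ are exactly the intertwining Markov operators, so they are closed under adjoints and composition. A joining of factors extends to a joining of the whole automorphisms \cite[Chapter 6]{Gl}.
\end{itemize}

\subsection{A family of seminorms}

Let $(X,T)$ be a topological system and $\va\in C(X)$. Let $R$ be an automorphism of $(Y,\nu)$ and $g\in L^\infty(\nu)$. Set
$$
A^\va_Hg(y):=\Big\|\frac1H\sum_{h<H}g(R^hy)\,\va\circ T^h\Big\|_{C(X)},\qquad
c_\va(g):=\inf_{H\ge1}\int A^\va_Hg\,d\nu .
$$
The sequence $H\int A_H^\va g\,d\nu$ is subadditive. Hence the infimum is a limit, and the integrals do not increase along $H=2^j$. The function $a^\va_H:=A^\va_H\pi_0$ is continuous on $\D^\Z$. For $\kappa\in M(\D^\Z,S)$ we write $c_\va(\kappa):=\inf_H\int a_H^\va\,d\kappa$. Thus $c_\va(g)=c_\va(\kappa_g)$ when $|g|\le1$.

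\begin{Lemma}\label{l:semi}\leavevmode
\begin{enumerate}
\item[{\rm (a)}] $c_\va(g)$ is a seminorm in each of $\va$ and $g$, and $c_\va(g)\le\|\va\|_\infty\|g\|_\infty$. Moreover, $c_\va(\ov g)=c_{\ov\va}(g)$ and $c_1(g)=\|\EE(g|{\rm Inv})\|_1$, where ${\rm Inv}$ is the sigma-algebra of invariant sets.
\item[{\rm (b)}] If $\mu\in M(X,T)$ and $\rho\in J((T,\mu),R)$, then $|\int\va\ot g\,d\rho|\le c_\va(g)$.
\item[{\rm (c)}] If $\lambda$ is a joining of $R$ with another automorphism, then $c_\va(\Phi_\lambda g)\le c_\va(g)$.
\item[{\rm (d)}] The map $\kappa\mapsto c_\va(\kappa)$ is upper semicontinuous. For each probability measure $P$ on $M(\D^\Z,S)$, we have $c_\va(\int\kappa\,dP(\kappa))=\int c_\va(\kappa)\,dP(\kappa)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The formula for $c_1$ is the mean ergodic theorem, and the rest is immediate.

(b) By invariance, $\int\va\ot g\,d\rho=\int\frac1H\sum_{h<H}\va(T^hx)g(R^hy)\,d\rho$. The integrand has modulus at most $A_H^\va g(y)$.

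(c) The operator $\Phi_\lambda$ is positive and intertwines $R$ with the other automorphism $R'$. So for each $x\in X$,
$$
\Big|\frac1H\sum_{h<H}\va(T^hx)\,(\Phi_\lambda g)\circ R'^h\Big|=\Big|\Phi_\lambda\Big(\frac1H\sum_{h<H}\va(T^hx)\,g\circ R^h\Big)\Big|\le\Phi_\lambda(A_H^\va g)
$$
almost everywhere. Take the supremum over a countable dense set of $x$ and integrate.

(d) The map is an infimum of continuous functions. The identity follows by bounded convergence.
\end{proof}

\begin{Lemma}\label{l:var}
There are $\mu\in M(X,T)$ and $\rho\in J((T,\mu),R)$ such that
$$
{\rm Re}\int\va\ot g\,d\rho=\lim_{H\to\infty}\int\max_{x\in X}{\rm Re}\,\frac1H\sum_{h<H}\va(T^hx)g(R^hy)\,d\nu(y).
$$
\end{Lemma}

\begin{proof}
The limit exists by subadditivity. We may assume that $(Y,R)$ is a topological system. Let $x_H(y)$ be the first point of a fixed dense sequence in $X$ at which the maximum is attained up to $1/H$. The measures
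$$
\rho_H:=\int\frac1H\sum_{h<H}\delta_{(T^hx_H(y),\,R^hy)}\,d\nu(y)
$$
all project to $\nu$, and ${\rm Re}\int\va\ot g\,d\rho_H$ tends to the limit in the statement. Along a subsequence, $\rho_H$ converges to a $T\times R$-invariant measure $\rho$, which also projects to $\nu$. Approximating $g$ in $L^1(\nu)$ by continuous functions, we get $\int\va\ot g\,d\rho_H\to\int\va\ot g\,d\rho$ along that subsequence.
\end{proof}

\subsection{The annihilator of the Markov span}

For a family $\cx$, let
$$
\cn_\cx(\nu):=\{g\in L^\infty(\nu)\colon c_\va(g)=0\text{ for all }(X,T)\in\cx\text{ and }\va\in C(X)\}.
$$
This is a linear space closed under complex conjugation. When $\cx=\{(X,T)\}$, we write $X$ in place of $\cx$ in all subscripts.

\begin{Prop}\label{p:ann}
A function $g\in L^\infty(\nu)$ lies in $\cn_\cx(\nu)$ if and only if $\int g\psi\,d\nu=0$ for all $\psi\in\cm_\cx(\nu)$. Consequently, for $f\in L^1(\nu)$,
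\begin{equation}\label{HB}
d_\cx(f,\nu)=\max\Big\{\Big|\int fg\,d\nu\Big|\colon g\in\cn_\cx(\nu),\ \|g\|_\infty\le1\Big\}.
\end{equation}
\end{Prop}

\begin{proof}
Let $g\in\cn_\cx(\nu)$. It annihilates the invariant functions because $c_1(g)=0$. It annihilates each ${\rm Im}\,\Phi_\rho$ by Lemma~\ref{l:semi}(b), because $C(X)$ is dense in $L^2(\mu)$.

Conversely, assume that $g$ annihilates $\cm_\cx(\nu)$, and take $(X,T)\in\cx$ and $\va\in C(X)$. We have $c_1(g)=0$, so adding a constant to $\va$ does not change $c_\va(g)$. Hence we may assume that $\int\va\,d\mu_0=0$ for some $\mu_0\in M(X,T)$. Put
$$
\Sigma_H(x,y):=\frac1H\sum_{h<H}\va(T^hx)g(R^hy).
$$
Then $\int\Sigma_H(x,y)\,d\mu_0(x)=0$, so $\max_x{\rm Re}(\zeta\Sigma_H(x,y))\ge0$ for every complex $\zeta$. It follows that
$$
A_H^\va g(y)\le\sum_{\zeta\in\{\pm1,\pm i\}}\max_{x\in X}{\rm Re}\big(\zeta\Sigma_H(x,y)\big).
$$
By Lemma~\ref{l:var}, the integral of the term indexed by $\zeta$ tends to ${\rm Re}\int\zeta\va\ot g\,d\rho$ for some joining $\rho$. This is zero by assumption. Thus $c_\va(g)=0$.

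Formula \eqref{HB} now follows from the Hahn--Banach theorem.
\end{proof}

\begin{Lemma}\label{l:erg}
Let $R$ be ergodic and $g\in L^\infty(\nu)$. Then $g\in\cn_\cx(\nu)$ if and only if $\Phi_\rho^\ast g=0$ for all $(X,T)\in\cx$, $\mu\in M^e(X,T)$ and $\rho\in J((T,\mu),R)$. Hence the ergodic measures of the members of $\cx$ span $R$ if and only if $\cn_\cx(\nu)=\{0\}$, that is, $\cm_\cx(\nu)=L^1(\nu)$.
\end{Lemma}

\begin{proof}
The condition is necessary by Proposition~\ref{p:ann}. Assume that it holds. A product joining gives $\int g\,d\nu=0$, so $g$ annihilates the invariant functions. Let $\rho$ be a joining of an arbitrary $\mu\in M(X,T)$ with $\nu$. Almost every ergodic component of $\rho$ projects to an ergodic measure on $X$ and, since $R$ is ergodic, to $\nu$ on $Y$. Hence $\int\va\ot g\,d\rho=0$ for all $\va\in C(X)$, and Proposition~\ref{p:ann} applies. The last assertion follows from the Hahn--Banach theorem.
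\end{proof}

\section{Transfer of the strong \texorpdfstring{$\bfu$}{u}-MOMO property}

\subsection{A description by Furstenberg systems}

The second assertion below is the usual passage between the two short interval formulations. We include it to cover both kinds of averages at once.

\begin{Prop}\label{p:momo}
For a topological system $(X,T)$ and $\va\in C(X)$, the limit defining $m_\va(\bfu)$ exists, and
\begin{equation}\label{max}
m_\va(\bfu)=\max_{\kappa\in V(\bfu)}c_\va(\kappa).
\end{equation}
The system has the strong $\bfu$-MOMO property if and only if $m_\va(\bfu)=0$ for all $\va\in C(X)$. In that case $(X,T)\perp\bfu$.
\end{Prop}

\begin{proof}
Assume that $\|\va\|_\infty\le1$, write $a_H=a_H^\va$, and put
$$
\alpha_H:=\limsup_{N\to\infty}\Av_{n\le N}a_H(S^n\bfu)=\max_{\kappa\in V(\bfu)}\int a_H\,d\kappa .
$$
The sequence $H\alpha_H$ is subadditive. So $m:=m_\va(\bfu)=\inf_H\alpha_H$ exists, and $m\ge c_\va(\kappa)$ for each $\kappa\in V(\bfu)$. The sets $\{\kappa\in V(\bfu)\colon\int a_{2^j}\,d\kappa\ge m\}$ are nonempty, compact and decreasing in $j$. A measure in their intersection satisfies $c_\va(\kappa)\ge m$. This proves \eqref{max}.

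Let $I=[b,b')\subset\N$. The function $w\mathbf 1_I$ has total variation $2w(b)$, so translating it by $h$ changes it by at most $2hw(b)$ in $\ell^1$. Averaging over $h<H$ gives
\begin{equation}\label{block}
\Big\|\sum_{n\in I}w(n)\bfu(n)\,\va\circ T^n\Big\|\le\sum_{n\in I}w(n)a_H(S^n\bfu)+2Hw(b).
\end{equation}
If $b_{k+1}-b_k\to\infty$, then $\sum_{k<K}w(b_k)=o(W(b_K))$. Hence the upper limit of the expression in \eqref{momo} is at most $\alpha_H$ for each $H$. So $m=0$ implies \eqref{momo}. It also implies \eqref{orth}, by \eqref{block} with $I=[1,N]$.

Now let $m>0$. We construct $(b_k)$ violating \eqref{momo} in stages $H=1,2,\ldots$, starting with $b_1=1$. Let $b$ be the last term chosen before stage $H$. There are arbitrarily large $N$ with $\Av_{n\le N}a_H(S^n\bfu)>m/2$. For such $N$, some residue $r$ modulo $H$ satisfies
$$
\sum_{n\le N,\ n\equiv r}w(n)\,Ha_H(S^n\bfu)>\frac m2W(N).
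$$
Append to the sequence all $n\equiv r$ in $[b+H,N+H]$. A block $[n,n+H)$ contributes to the sum in \eqref{momo} at least
$$
w(n)Ha_H(S^n\bfu)-H\big(w(n)-w(n+H)\big).
$$
The subtracted terms telescope. So the new blocks contribute at least $\frac m2W(N)-C$, where $C$ depends only on $H$ and $b$. The new last term $b_K$ satisfies $W(b_K)\le W(N)+H$. For $N$ large enough, the expression in \eqref{momo} therefore exceeds $m/4$. All gaps created at stage $H$ are at least $H$, so $b_{k+1}-b_k\to\infty$.
\end{proof}

Thus $\bfu\in\cu(\cx)$ if and only if $\pi_0\in\cn_\cx(\kappa)$ for all $\kappa\in V(\bfu)$.

\subsection{Proof of Theorem~\ref{t:C}}

All the upper bounds come from the next lemma.

\begin{Lemma}\label{l:key}
Let $\rho$ be an invariant measure of $(Z\times\T\times\D^\Z,R\times{\rm Id}\times S)$, with projections $\nu$ on $Z$ and $\kappa$ on $\D^\Z$. If $\pi_0\in\cn_\cx(\kappa)$, then for each $f\in C(Z)$,
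$$
\Big|\int f(z)\,\zeta\,y_0\,d\rho(z,\zeta,y)\Big|\le d_\cx(f,\nu).
$$
\end{Lemma}

\begin{proof}
The function $\zeta$ is invariant and has modulus one. So, in the system given by $\rho$, we have $c_\va(\zeta y_0)=c_\va(\kappa)=0$ for all $(X,T)\in\cx$ and $\va\in C(X)$. Let $g:=\EE_\rho(\zeta y_0|Z)$. Then $|g|\le1$, and $g\in\cn_\cx(\nu)$ by Lemma~\ref{l:semi}(c). The integral equals $\int fg\,d\nu$, so \eqref{HB} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
{\em Step 1: the upper bounds.} Let $\bfu\in\cu(\cx)$. Choose a subsequence of $N$ which realizes the upper limit in \eqref{C1} and along which $\Av_{n\le N}\delta_{(R^nz,1,S^n\bfu)}$ converges. The limit projects to some $\nu\in V(z)$ and some $\kappa\in V(\bfu)$. Lemma~\ref{l:key} gives the inequality $\le$ in \eqref{C1}.

By \eqref{max}, $m_f(\bfu)=c_f(\kappa)$ for some $\kappa\in V(\bfu)$. Apply Lemma~\ref{l:var} to the system $(Z\times\T,R\times{\rm Id})$ with the function $\zeta f(z)$, and to $g=\pi_0\in L^\infty(\kappa)$. Maximizing over $\zeta$ turns the real part into the modulus. We obtain an invariant measure $\rho$, projecting to $\kappa$, such that
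\begin{equation}\label{opt}
m_f(\bfu)={\rm Re}\int f(z)\,\zeta\,y_0\,d\rho .
\end{equation}
Lemma~\ref{l:key} gives the inequality $\le$ in \eqref{C2}.

Assume that $\cx$ is countable. Let $\rho=\int\rho_t\,dP(t)$ be the ergodic decomposition, and let $\nu_t$ and $\kappa_t$ be the projections of $\rho_t$. Then $\nu_t\in M^e(Z,R)$. By Lemma~\ref{l:semi}(d), for each $(X,T)\in\cx$ and $\va\in C(X)$ we have $c_\va(\kappa_t)=0$ for almost every $t$. Using a countable dense subset of each $C(X)$, we get $\pi_0\in\cn_\cx(\kappa_t)$ for almost every $t$. Applying Lemma~\ref{l:key} to $\rho_t$ and using \eqref{opt}, we find
$$
m_f(\bfu)\le\sup_{\nu\in M^e(Z,R)}d_\cx(f,\nu).
$$
So the last assertion of the theorem will follow from \eqref{C2}.

\smallskip
{\em Step 2: the lower bound in \eqref{C2}.} Let $\nu\in M(Z,R)$. By \eqref{HB}, there is
\begin{equation}\label{gext}
g\in\cn_\cx(\nu)\quad\text{with}\quad|g|\le1\quad\text{and}\quad\int fg\,d\nu=d_\cx(f,\nu).
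\end{equation}
Take $\bfu$ with $V(\bfu)=\{\kappa_g\}$. By Proposition~\ref{p:momo}, $\bfu\in\cu(\cx)$ and $m_f(\bfu)=c_f(g)$. Lemma~\ref{l:semi}(b), applied to the diagonal joining, gives $c_f(g)\ge d_\cx(f,\nu)$.

\smallskip
{\em Step 3: the lower bound in \eqref{C1}.} Let $\nu\in V(z)$, take $g$ as in \eqref{gext}, and fix $0<\delta<1$. Choose continuous $g_j\colon Z\to\D$ with $g_j\to g$ in $L^1(\nu)$. Then $\kappa_{g_j}\to\kappa_g$. Put $\bfv_j:=(g_j(R^nz))_{n\in\Z}$. Since $z$ is quasi-generic for $\nu$, we can choose $N_1<N_2<\cdots$ so that $W(N_{j-1})\le\frac\delta jW(N_j)$ and
$$
\kappa_j:=\Av_{n\le N_j}\delta_{S^n\bfv_j}\to\kappa_g,\qquad \Av_{n\le N_j}f(R^nz)\bfv_j(n)\to\int fg\,d\nu .
$$
The intervals $I_j:=\{n\le N_j\colon W(n)>\delta W(N_j)\}$ are pairwise disjoint. Define $\bfu:=\bfv_j$ on $I_j$, and $\bfu:=0$ on the rest of $\N$. The set $[1,N_j]\setminus I_j$ has weight at most $\delta W(N_j)$, so
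$$
\limsup_{N\to\infty}\Big|\Av_{n\le N}f(R^nz)\bfu(n)\Big|\ge d_\cx(f,\nu)-2\delta\|f\|_\infty .
$$

It remains to check that $\bfu\in\cu(\cx)$. Fix $(X,T)\in\cx$, $\va\in C(X)$ with $\|\va\|_\infty\le1$, and $H\ge1$. For large $N$, let $j$ be the largest index with $\min I_j\le N$. Then $W(N)>\delta W(N_j)$. For all but at most $3H$ values of $n\in(N_{j-1},N]$, either $[n,n+H)\subset I_j$ or $\bfu$ vanishes on $[n,n+H)$. In both cases $a_H^\va(S^n\bfu)\le\mathbf 1_{I_j}(n)\,a_H^\va(S^n\bfv_j)$. Therefore
$$
\Av_{n\le N}a_H^\va(S^n\bfu)\le\frac1\delta\int a_H^\va\,d\kappa_j+\frac{W(N_{j-1})+3H}{\delta W(N_j)} .
$$
Letting first $N$ and then $H$ tend to infinity, we obtain $m_\va(\bfu)\le c_\va(g)/\delta=0$. Since $\delta$ was arbitrary, \eqref{C1} follows.
\end{proof}

\begin{Remark}\label{r:local}
If one system $(X,T)$ spans almost every ergodic component of $\nu$, then $\cm_X(\nu)=L^1(\nu)$. Indeed, $c_\va(g)$ is the integral of its values on the ergodic components. So a function $g\in\cn_X(\nu)$ belongs to the space $\cn_X$ of almost every component, and hence vanishes. Thus \eqref{C1} contains the local theorem of \cite{Aa-Da-Ku-Le}. There, for each $\nu\in V(z)$, almost all components are assumed to be factors of one invariant measure of a strong $\bfu$-MOMO system.
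\end{Remark}

\subsection{Random signs. Proof of Theorem~\ref{t:A}}

\begin{Lemma}\label{l:random}
Let $(X,T)$ have zero entropy and let $\va\in C(X)$. There are numbers $\eta_H\to0$ such that
$$
\EE\Big\|\frac1H\sum_{h<H}e_h\,\va\circ T^h\Big\|_{C(X)}\le\eta_H
$$
for all independent centred random variables $e_h$ with values in $[-2,2]$.
\end{Lemma}

\begin{proof}
Fix $\vep>0$. There is a set $E_H\subset X$ of cardinality $\exp(o(H))$ such that each vector $(\va(T^hx))_{h<H}$ is within $\vep$, in the maximum norm, of one with $x\in E_H$. For fixed $x$, Hoeffding's inequality shows that $|\frac1H\sum_he_h\va(T^hx)|>\vep$ with probability at most $4\exp(-c\vep^2H)$, where $c=c(\va)>0$. By the union bound, the expectation is at most $3\vep+o(1)$, uniformly in the laws of the $e_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Lemma~\ref{l:erg}, (iii) says that $d_X(f,\nu)=0$ for all $f\in C(Z)$ and $\nu\in M^e(Z,R)$. Thus (iii)$\Rightarrow$(ii) follows from the last assertion of Theorem~\ref{t:C} and Proposition~\ref{p:momo}. The same proposition gives (ii)$\Rightarrow$(i). For (i)$\Rightarrow$(iii), apply \eqref{C1} at a generic point of $\nu$.

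Now assume that $(X,T)$ has zero entropy and does not span some $\nu\in M^e(Z,R)$. Choose a nonzero real $g\in\cn_X(\nu)$ with $|g|\le1$, and $f\in C(Z)$ with $\int fg\,d\nu\ne0$. By the ergodic theorem, there is $z$ such that $\bfv(n):=g(R^nz)$ is generic for $\kappa_g$ and
$$
\Av_{n\le N}f(R^nz)\bfv(n)\to\int fg\,d\nu.
$$
In particular, $m_\va(\bfv)=0$ for all $\va\in C(X)$.

Let $\bfu(n)\in\{-1,1\}$ be independent with $\EE\bfu(n)=\bfv(n)$, and put $\bfe:=\bfu-\bfv$. By the strong law of large numbers, $\Av_{n\le N}f(R^nz)\bfe(n)\to0$ almost surely. So almost surely $(Z,R)\not\perp\bfu$.

Fix $\va$ and $H$. The random variables $\|\frac1H\sum_{h<H}\bfe(n+h)\,\va\circ T^h\|$ are uniformly bounded and have expectation at most $\eta_H$. They are independent when $n$ runs over a residue class modulo $H$. So almost surely their upper Ces\`aro mean is at most $\eta_H$, and then so is their upper logarithmic mean. Hence almost surely $m_\va(\bfu)=m_\va(\bfv)=0$ for all $\va$ in a countable dense subset of $C(X)$. Such a sequence $\bfu$ violates (i).
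\end{proof}

\subsection{Two constructions in zero entropy}

\begin{Prop}\label{p:words}
Let $(X,T)$ have zero entropy.
\begin{enumerate}
\item[{\rm (a)}] There are $\bfu\colon\N\to\{-1,1\}$ and a system $(Z,R)$, with the same ergodic measures as $(X,T)$ up to isomorphism, such that \eqref{orth} holds uniformly in $x\in X$ but $(Z,R)\not\perp\bfu$.
\item[{\rm (b)}] There is $\bfu\colon\N\to\{-1,1\}$ which generates a subshift of zero entropy and for which $(X,T)$ has the strong $\bfu$-MOMO property.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $(\va_j)$ be dense in the unit ball of $C(X)$. Call a word $v$ of length $|v|$ over $\{-1,1\}$ {\em $k$-good} if
$$
\Big\|\sum_{h<|v|}v(h)\,\va_j\circ T^h\Big\|\le\frac{|v|}k\quad\text{for all }j\le k.
$$
For each word $v$ and each $k$, some concatenation of at least two words $\pm v$, beginning with $v$, is $k$-good. To see this, apply Lemma~\ref{l:random} with random signs to $T^{|v|}$ and the functions $\sum_{h<|v|}v(h)\,\va_j\circ T^h$, $j\le k$. Then reverse all signs if necessary.

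(a) Let $v_k$ be a $k$-good concatenation of the two constant words of length $k$. Let $\bfu$ consist of $|v_2|$ copies of $v_1$, then $2|v_3|$ copies of $v_2$, and so on, with $k|v_{k+1}|$ copies of $v_k$. The incomplete word at the end of $\bfu|_{[1,N]}$ has length $o(N)$. Hence \eqref{orth} holds uniformly in $x$.

The gaps between sign changes of $\bfu$ tend to infinity. So the ergodic measures of the orbit closure $X_{\bfu}$ of $\bfu$ are supported on fixed points. The system $(X\times X_{\bfu},T\times S)$ therefore has the same ergodic measures as $(X,T)$ up to isomorphism. It is not orthogonal to $\bfu$, since $\bfu(n)^2=1$.

(b) Let $v_0$ be the one-letter word $1$. Let $v_k$ be a $k$-good concatenation of at least two words $\pm v_{k-1}$, beginning with $v_{k-1}$. The limit $\bfu$ is a generalized Morse sequence in the sense of \cite{Kea}. For each $k$, it is a concatenation of the words $\pm v_k$. Thus $X_{\bfu}$ has entropy at most $(\log2)/|v_k|$, and $m_{\va_j}(\bfu)\le1/k$ for $j\le k$. Let $k\to\infty$.
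\end{proof}

\section{Examples of spanning}

\subsection{Extensions}

\begin{Example}\label{e:so3}
Let $R(y,k)=(R_0y,\psi(y)k)$ be an ergodic extension by the group $SO(3)$. Let $T$ be its factor with fibre $SO(3)/SO(2)$, the two-dimensional sphere. Then $T$ spans $R$. Indeed, right translations of $SO(3)$ commute with $R$, so their compositions with the inclusion of the factor are intertwining Markov operators. Every irreducible representation of $SO(3)$ has a nonzero vector fixed by $SO(2)$. By the Peter--Weyl theorem, the images of these operators generate the whole $L^2$-space of $R$.
\end{Example}

The coupling in the next proof follows an idea used in \cite{Ka-Ku-Le-Ru} to rule out the strong $\bfu$-MOMO property in positive entropy.

\begin{Prop}\label{p:pinsker}
A topological system $(X,T)$ of positive entropy spans an ergodic automorphism $(Y,\nu,R)$ if and only if it spans its Pinsker factor $\Pi$.
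\end{Prop}

\begin{proof}
The number $c_\va(g)$ can be computed in any factor for which $g$ is measurable. By Lemma~\ref{l:erg}, it is therefore enough to show that each real $g\in\cn_X(\nu)$ is $\Pi$-measurable.

Suppose that $g$ is not. By the Rokhlin--Sinai theorem, there is an increasing sequence of sigma-algebras $\ca_n=R^{-n}\ca_0$, $n\in\Z$, which generates the whole sigma-algebra and has intersection $\Pi$. By martingale convergence, after renumbering, $g_0:=\EE(g|\ca_0)$ is not $\ca_{-1}$-measurable.

Take the product of $R$ with the shift on independent uniform variables $(t_n)_{n\in\Z}$, and fix $0<p<1$. Let $B$ be the event that $g_0$ lies in the top fraction $p$ of its conditional distribution given $\ca_{-1}$, with ties broken by $t_0$. This event is determined by $\ca_0$ and $t_0$. It has conditional probability $p$ given $\ca_{-1}$ and $(t_n)_{n<0}$. So its translates are independent and generate the Bernoulli shift with weights $(p,1-p)$. Moreover,
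$$
\EE(g\mathbf 1_B)=\EE(g_0\mathbf 1_B)>p\,\EE g_0=0,
$$
because the conditional distribution of $g_0$ is not almost surely a point mass.

For small $p$, this Bernoulli shift is a factor of an ergodic measure of $(X,T)$, by the variational principle and Sinai's factor theorem. Extending the joining to that measure contradicts Lemma~\ref{l:erg}.
\end{proof}

\subsection{A Gaussian example. Proof of Theorem~\ref{t:B}}

Let $\sigma$ be a continuous symmetric probability measure on $K\cup K^{-1}$, where $K\subset\T$ is a perfect independent set. Independence gives $\sigma^{\ast n}(K\cup K^{-1})=0$, so $\sigma\perp\sigma^{\ast n}$ for all $n\ge2$. Let $G$ be the shift on $(\R^\Z,\gamma)$, where $\gamma$ is the law of the centred stationary Gaussian process with spectral measure $\sigma$. Let $\ch$ be the real Gaussian space generated by the coordinates. We use the following facts; see \cite[Chapter 14]{Co-Fo-Si} and \cite[Chapters 2--4]{Ja}.
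\begin{itemize}
\item $G$ is weakly mixing and has simple spectrum, hence zero entropy.
\item $L^2(\gamma)=\bigoplus_{n\ge0}\ch_n$, where the chaos $\ch_n$ is the closed complex span of the Wick powers $\wick{h^n}$, $h\in\ch$. The map $h\mapsto\wick{h^n}$ is continuous, and the maximal spectral type on $\ch_n$ is $\sigma^{\ast n}$. The same holds for $G\times G$, whose Gaussian space is $\ch\oplus\ch$.
\item A contraction $A$ between Gaussian spaces defines a Markov operator $\Gamma(A)$ by $\Gamma(A)\wick{h^n}=\wick{(Ah)^n}$. We have $\Gamma(AB)=\Gamma(A)\Gamma(B)$ and $\Gamma(A)^\ast=\Gamma(A^\ast)$. In particular, $\Gamma(A)$ is intertwining if $A$ is.
\end{itemize}

View $\R^\Z\times\R^\Z$ as $(\R^2)^\Z$, and let $\theta$ rotate every coordinate by $2\pi/3$. This map preserves $\gamma\ot\gamma$ and commutes with $G\times G$. Its Koopman operator is $\Gamma(\Theta)$, where $\Theta$ is the corresponding rotation of $\ch\oplus\ch$. Let $Q$ be the factor of $G\times G$ formed by the $\theta$-invariant sets. The conditional expectation onto this factor is
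$$
E=\tfrac13\big(I+\Gamma(\Theta)+\Gamma(\Theta^2)\big).
$$

\begin{Lemma}\label{l:gauss}
Each of $Q$ and $G$ spans the other. The maximal spectral type of $Q$ is singular to $\sigma$.
\end{Lemma}

\begin{proof}
Let $\iota h:=(h,0)$ for $h\in\ch$. Then $\Psi:=E\,\Gamma(\iota)$ is an intertwining Markov operator from $L^2(\gamma)$ to the $L^2$-space of $Q$. Since $\iota^\ast\Theta\iota=\iota^\ast\Theta^2\iota=-\frac12I$, we have
$$
\Psi^\ast\Psi=\tfrac13\big(1+2(-\tfrac12)^n\big)I\quad\text{on }\ch_n .
$$
The scalar vanishes only for $n=1$, so $\ker\Psi=\ch_1$. The real and imaginary parts of an element of $\ch_1$ are centred Gaussian variables. Hence $\ker\Psi$ contains no nonzero bounded function. By the Hahn--Banach theorem, ${\rm Im}\,\Psi^\ast$ is dense in $L^1(\gamma)$. So $Q$ spans $G$.

Let $\xi\in\ch$ be the zero coordinate and let $U$ be the Koopman operator on $\ch$. For real Laurent polynomials $p$ and $q$, the operator $A:=t\,(p(U),q(U))\colon\ch\to\ch\oplus\ch$ is an intertwining contraction if $t>0$ is small. The image of $\Gamma(A)$ contains all Wick powers of $(p(U)\xi,q(U)\xi)$. Such vectors are dense in $\ch\oplus\ch$. So the images of the operators $\Gamma(A)$ generate $L^2(\gamma\ot\gamma)$, and those of the operators $E\,\Gamma(A)$ generate the $L^2$-space of $Q$. Thus $G$ spans $Q$.

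Finally, $E$ preserves each chaos of $G\times G$. It vanishes on the first one, because $I+\Theta+\Theta^2=0$. So the maximal spectral type of $Q$ is absolutely continuous with respect to $\delta_1+\sum_{n\ge2}2^{-n}\sigma^{\ast n}$, which is singular to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $(X,T)$ and $(Z,R)$ be uniquely ergodic models of $Q$ and $G$. Both automorphisms are factors of $G\times G$, so they are weakly mixing and have zero entropy. Lemma~\ref{l:gauss} gives (iii) and, together with Theorem~\ref{t:A}, also (i).

For $\rho\in J(Q,G)$, all functions in ${\rm Im}\,\Phi_\rho$ have spectral measures singular to $\sigma$. They are therefore orthogonal to $\xi$. Since $\xi\in L^q(\gamma)$ for all $q<\infty$, we get (ii).
\end{proof}

\begin{Remark}
The single operator $\Psi^\ast$ has dense range in $L^1$ but not in $L^2$. So the two possible definitions of a Markov quasi-factor (cf.\ \cite[Section 6]{Ha-Mo}) are not equivalent: $G$ is a Markov quasi-factor of $Q$ in the $L^1$ sense only.
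\end{Remark}

\section{Countable spanning. Proof of Theorem~\ref{t:D}}

Call $\kappa,\kappa'\in M^e(\D^\Z,S)$ {\em uncorrelated} if $\int\pi_0\ot\ov{\pi_0}\,d\rho=0$ for every joining $\rho$ of $\kappa$ and $\kappa'$. This relation is symmetric.

\begin{Lemma}\label{l:cantor}
If condition {\rm (iii)} of Theorem~\ref{t:D} fails, then there are $f\in C(Z)$, $\vep>0$ and a Cantor set $C\subset M^e(\D^\Z,S)$ of pairwise uncorrelated measures such that $c_f\ge\vep$ on $C$.
\end{Lemma}

\begin{proof}
By transfinite recursion, choose $\nu_\alpha\in M^e(Z,R)$ for $\alpha<\omega_1$ so that $\nu_\alpha$ is not spanned by $\{\nu_\beta\colon\beta<\alpha\}$. By the Hahn--Banach theorem, there is a nonzero $g_\alpha\in L^\infty(\nu_\alpha)$ with $|g_\alpha|\le1$ which annihilates the Markov images of all $\nu_\beta$, $\beta<\alpha$. In particular,
$$
\int\ov{g_\beta}\ot g_\alpha\,d\rho=0\quad\text{for }\beta<\alpha\text{ and }\rho\in J((R,\nu_\beta),(R,\nu_\alpha)).
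$$
Joinings of factors extend, so the ergodic measures $\kappa_{g_\alpha}$ are pairwise uncorrelated. They are also distinct, since the diagonal joining shows that $\kappa_{g_\alpha}$ is not uncorrelated with itself.

As $C(Z)$ is separable, there are $f\in C(Z)$ and $\vep>0$ such that $|\int fg_\alpha\,d\nu_\alpha|\ge\vep$ for uncountably many $\alpha$. Let $F_0$ be the set of the corresponding measures $\kappa_{g_\alpha}$. Removing countably many of them, we may assume that $F_0$ has no isolated points. Its closure $F$ is a perfect compact set. We have $c_f\ge\vep$ on $F_0$ by Lemma~\ref{l:semi}(b), and then on $F$ by upper semicontinuity.

Let $O\subset F\times F$ be the set of pairs of uncorrelated ergodic measures. For each $k$, the invariant measures $\rho$ on $\D^\Z\times\D^\Z$ with $|\int\pi_0\ot\ov{\pi_0}\,d\rho|\ge1/k$ form a compact set. So do their pairs of marginals. Since ergodicity is a $G_\delta$ condition, $O$ is a $G_\delta$ set. It contains all pairs of distinct points of $F_0$, so it is dense in $F\times F$.

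Mycielski's theorem \cite[Theorem 19.1]{Ke} says that, given a comeagre subset of the square of a nonempty perfect Polish space, there is a Cantor set all of whose pairs of distinct points lie in that subset. Applied to $O$, it gives $C$.
\end{proof}

\begin{Lemma}\label{l:bessel}
Let $C\subset M^e(\D^\Z,S)$ consist of pairwise uncorrelated measures, and let $(X,T)$ be uniquely ergodic. Then $\pi_0\in\cn_X(\kappa)$ for all but countably many $\kappa\in C$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the invariant measure of $(X,T)$. If $\pi_0\notin\cn_X(\kappa)$, then Lemma~\ref{l:erg} gives an intertwining Markov operator $\Psi_\kappa\colon L^2(\kappa)\to L^2(\mu)$ with $\Psi_\kappa\pi_0\ne0$. For two such measures $\kappa\ne\kappa'$, the operator $\Psi_{\kappa'}^\ast\Psi_\kappa$ comes from a joining of $\kappa$ and $\kappa'$. Hence
$$
\langle\Psi_\kappa\pi_0,\Psi_{\kappa'}\pi_0\rangle=\langle\Psi_{\kappa'}^\ast\Psi_\kappa\pi_0,\pi_0\rangle=0.
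$$
The separable space $L^2(\mu)$ contains no uncountable orthogonal family of nonzero vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
(iii)$\Rightarrow$(i). Choose a strong $\bfu$-MOMO model for each measure in the countable spanning set. These models form a countable family $\cx$ with $\bfu\in\cu(\cx)$, and $d_\cx(f,\nu)=0$ for all $f\in C(Z)$ and $\nu\in M^e(Z,R)$. Apply Theorem~\ref{t:C}.

(i)$\Rightarrow$(ii). This follows from the Jewett--Krieger theorem.

(iii)$\Rightarrow$(iv). Take an ergodic joining of the countable spanning set.

(iv)$\Rightarrow$(ii). Apply Theorem~\ref{t:A} to a uniquely ergodic model of the spanning automorphism.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails, and take $f$, $\vep$ and $C$ from Lemma~\ref{l:cantor}. Let $P$ be a nonatomic probability measure on $C$, and let $\bfu$ be generic for $\int\kappa\,dP(\kappa)$. By \eqref{max} and Lemma~\ref{l:semi}(d),
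$$
m_\va(\bfu)=\int c_\va(\kappa)\,dP(\kappa)
$$
for every continuous function $\va$ on any topological system. If that system is uniquely ergodic, the integrand vanishes outside a countable set by Lemma~\ref{l:bessel}. So all uniquely ergodic systems have the strong $\bfu$-MOMO property. But $m_f(\bfu)\ge\vep$, so $(Z,R)$ does not.
\end{proof}

\section{Test systems. Proof of Corollary~\ref{c:E}}

Let $\Lambda(X,T)$ be the set of all eigenvalues of all ergodic measures of $(X,T)$. This set is shown to be analytic in \cite[Section 8.1]{Aa-Da-Ku-Le}. We need more.

\begin{Lemma}\label{l:eig}
For $\lambda\in\T$, let $\bfu_\lambda(n):=\lambda^n$. Then $(X,T)$ has the strong $\bfu_\lambda$-MOMO property if and only if $\lambda\notin\Lambda(X,T)$. The set $\Lambda(X,T)$ is $\sigma$-compact.
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{ww}
m_\va(\bfu_\lambda)=\inf_{H\ge1}\Big\|\frac1H\sum_{h<H}\lambda^h\va\circ T^h\Big\|_{C(X)} .
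\end{equation}
Let $\mu\in M^e(X,T)$ have an eigenfunction $\psi$ with eigenvalue $\lambda$ and $|\psi|=1$. Integrating the average in \eqref{ww} against $\psi\,d\mu$ gives $\int\va\psi\,d\mu$. This is nonzero for some $\va\in C(X)$, and then $m_\va(\bfu_\lambda)>0$.

Conversely, $\bfu_\lambda$ is generic for an ergodic measure for which $\pi_0$ is an eigenfunction with eigenvalue $\lambda$. Assume that $m_\va(\bfu_\lambda)>0$ for some $\va$. By \eqref{max} and Lemma~\ref{l:erg}, some intertwining Markov operator sends $\pi_0$ to a nonzero element of $L^2(\mu)$, with $\mu\in M^e(X,T)$. Hence $\lambda\in\Lambda(X,T)$.

Let $(\va_j)$ be dense in $C(X)$. Then $\Lambda(X,T)$ is the union of the sets $\{\lambda\colon m_{\va_j}(\bfu_\lambda)\ge1/k\}$ over $j,k\ge1$. These sets are closed by \eqref{ww}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:E}]
(a) By the Jewett--Krieger theorem, the ergodic measures of systems in $\cc_\cf$ give exactly the ergodic members of $\cf$. Apply Theorem~\ref{t:A}.

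(b) If $\Lambda$ is $\sigma$-compact, then ${\bf DISP}(\Lambda)_{\rm ec}$ has a universal model by \cite[Section 5]{Aa-Da-Ku-Le}. A universal model is a test system by (a). Now let $(X,T)$ be a test system. Then $\Lambda(X,T)\subset\Lambda$. For $\lambda\in\Lambda$, the rotation of $\T$ by $\lambda$ belongs to $\cc_{{\bf DISP}(\Lambda)_{\rm ec}}$ and is not orthogonal to $\bfu_\lambda$. So $(X,T)$ does not have the strong $\bfu_\lambda$-MOMO property. By Lemma~\ref{l:eig}, $\Lambda=\Lambda(X,T)$, and this set is $\sigma$-compact.

(c) Given a zero entropy system, take $\bfu$ from Proposition~\ref{p:words}(b). This sequence is not orthogonal to the zero entropy subshift which it generates.
\end{proof}

\section{Concluding remarks and open problems}

The necessity statements above concern all bounded sequences at once. For one fixed $\bfu$, such as the M\"obius function, spanning is only a sufficient condition. In particular, Corollary~\ref{c:E}(c) does not exclude a reduction of Sarnak's conjecture to one system by an argument which uses multiplicativity.

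\begin{Question}
Is it enough to consider $\{-1,1\}$-valued sequences in Theorem~\ref{t:A}(i) when $(X,T)$ has positive entropy?
\end{Question}

\begin{Question}
The example in Theorem~\ref{t:B} is weakly mixing. If a topological system spans an ergodic {\em distal} automorphism, do the Markov images also generate its $L^2$-space?
\end{Question}

\begin{Question}
Given $(X,T)$, is there a topological system whose ergodic measures give exactly the automorphisms spanned by $(X,T)$?
\end{Question}

\end{document}
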